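\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Group Optimality in School Choice with Priority Adjustments and Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Kitahara and Okumura (2026a) study schools with an original and an adjusted priority order. Assuming no ties, they prove that the efficiency-adjusted deferred acceptance outcome is Pareto undominated, among weakly stable matchings, for every group that contains all students improved by the adjustment. We replace this sufficient condition by a necessary and sufficient one, and we allow arbitrary ties. For given priorities and capacities, the outcome is undominated for a group at all preference profiles if and only if no displacement chain enters the group from outside. We also characterize the groups for which some matching is always undominated for the group and all its supersets, and we show that omitting one improved student can make it NP-hard to find a group-optimal matching. Finally, we give a mechanism that is group-robust responsive to stronger adjustments under arbitrary ties. A single tie makes this property incompatible with full student optimality, and even without ties no student-optimal mechanism respects individual improvements.

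\newpage

\section{Introduction}

This paper considers school choice markets in which a policy changes the way schools rank students. A typical case is an entrance examination combined with bonus points for minority students, so that each school has one ranking before the bonus and another after it. Kitahara and Okumura (2026a) call a matching weakly stable if it is individually rational, is non-wasteful, and respects every comparison on which the two rankings agree. They select such a matching with the efficiency-adjusted deferred acceptance (EADA) algorithm of Kesten (2010). Their Theorem 1 states that no weakly stable matching Pareto dominates the outcome for a group containing every improved student, that is, every student who overtakes someone at some school. Their Theorem 2 deduces that the mechanism is responsive to stronger adjustments.

These theorems have two restrictions. They are silent about a group that omits an improved student, such as one of several groups targeted by a policy. They also exclude ties, and their authors note that the results may fail when ties are present.\footnote{Their earlier manuscript, Kitahara and Okumura (2023), introduces a model with several priority orders per school and contains a first version of the two theorems.} We determine how far each restriction can be removed.

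Our starting observation is that a gain over the EADA outcome can be traced to its source. Whenever a weakly stable matching is better for a group, there is a sequence of students, each able to displace the next from a school, that begins outside the group and ends inside it. Moreover, the first displacement is one that weak stability does not require. We call such a sequence a displacement chain. Its definition involves priorities and capacities, but not preferences. This observation leads to three sets of results.

First, we characterize the groups for which the EADA outcome is optimal at every preference profile: they are exactly the groups that no displacement chain enters from outside (Theorem \ref{t1}). The result holds for all capacities, all partial priority orders and all ways of breaking ties. It contains Theorem 1 of Kitahara and Okumura (2026a), because every chain in their setting starts at an improved student. Most earlier work on weak or partial priorities concerns the group of all students; see Erdil and Ergin (2008), Tang and Yu (2014), Dur et al. (2019) and Kitahara and Okumura (2021, 2026b). Our proof builds on the counting argument of Kitahara and Okumura (2026a). The new step is an auxiliary deferred acceptance procedure, from which a chain can be read off at a suitable stopping time.

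Second, we ask what an arbitrary method can achieve for a given group. We find the exact condition under which some matching is always optimal for the group and for all its supersets (Theorem \ref{t2}). The condition holds for all capacities if and only if the group contains at least one student from each pair that weak stability leaves unranked. That student need not be the improved one, and a suitable EADA algorithm then finds the matching. The condition also marks a computational boundary. If a single pair at a single school is missed, finding a group-optimal matching becomes NP-hard (Theorem \ref{t3}). Many problems on stable matchings with ties are known to be hard (Manlove et al. 2002); the point here is that one unranked pair outside the group is enough.

Third, we turn to responsiveness. Kojima (2012) shows that it is incompatible with conventional stability, and Jiao and Shen (2021) and Kitahara and Okumura (2026a) restore it by permitting certain priority violations. We extend the responsiveness theorem of the latter paper to arbitrary ties (Theorem \ref{t4}). Our mechanism is student-optimal whenever no two unimproved students are tied. We then disprove two natural strengthenings for all mechanisms (Theorem \ref{t5}). The proviso on ties cannot be dropped. Moreover, when an existing policy is strengthened, responsiveness cannot be guaranteed for the newly improved students alone.

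We apply the results to bonus-point rules with tied scores and to admissions based on one nationwide examination.

\section{Model}

\subsection{Basic Setting}

We largely keep the notation of Kitahara and Okumura (2026a). There are finite sets $I$ of students and $S$ of schools. School $s$ has $q_{s}\geq 1$ seats. Student $i$ has a strict preference $P_{i}$ over $S\cup \{\emptyset \}$, where $\emptyset $ stands for being unmatched, and $R_{i}$ is the associated weak relation. She finds $s$ \textbf{acceptable} if $sP_{i}\emptyset $. A \textbf{priority profile} $\succ =(\succ _{s})_{s\in S}$ gives each school a strict partial order on $I$. Two distinct students are \textbf{incomparable} at $s$ if $\succ _{s}$ ranks neither above the other. A student $i\in X\subseteq I$ is $\succ _{s}$\textbf{-minimal} in $X$ if $i\succ _{s}j$ holds for no $j\in X$.

A \textbf{matching} $\mu $ gives each student an assignment $\mu (i)\in S\cup \{\emptyset \}$ so that each set $\mu (s)=\{i\mid \mu (i)=s\}$ has at most $q_{s}$ members. Student $i$ \textbf{desires} school $s$ at $\mu $ if $sP_{i}\mu (i)$. The matching is \textbf{individually rational} if $\mu (i)R_{i}\emptyset $ for all $i$, and \textbf{non-wasteful} if every desired school is full. It is \textbf{fair} under $\succ $ if there are no $i$, $s$ and $j\in \mu (s)$ such that $i$ desires $s$ and $i\succ _{s}j$. A matching with all three properties is \textbf{stable} under $\succ $.

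Let $T\subseteq I$ be a group. A matching $\nu $ \textbf{Pareto dominates} $\mu $ \textbf{for} $T$ if $\nu (i)R_{i}\mu (i)$ for all $i\in T$, with strict preference for some $i\in T$. It \textbf{weakly Pareto dominates} $\mu $ if $\nu (i)R_{i}\mu (i)$ for all $i\in I$. A stable matching is $T$\textbf{-optimal} if no stable matching Pareto dominates it for $T$. It is \textbf{student-optimal} if it is $I$-optimal, and \textbf{robustly} $T$\textbf{-optimal} if it is $T^{\prime }$-optimal for every $T^{\prime }\supseteq T$.

\subsection{Two Priority Orders with Ties}

Each school $s$ has an \textbf{original} order $\succ _{s}^{O}$ and an \textbf{adjusted} order $\succ _{s}^{A}$. Both are weak orders, so ties are allowed. We write $\sim $ for a tie and $\succsim $ for ``higher or tied.'' Define
\begin{equation*}
i\succ _{s}^{OA}j\quad \Longleftrightarrow \quad i\succ _{s}^{O}j\ \text{ and }\ i\succsim _{s}^{A}j.
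\end{equation*}
This relation is asymmetric and transitive. We call a matching \textbf{weakly stable} under $(\succ ^{O},\succ ^{A})$ if it is stable under $\succ ^{OA}$. The optimality of a weakly stable matching is always understood with respect to $\succ ^{OA}$.

Thus an original priority may be violated only if the adjustment strictly reverses it. This is the O-fairness of Kitahara and Okumura (2026a). Without ties, $\succ ^{OA}$ is the intersection of the two profiles, and our weak stability is theirs.\footnote{With ties, their A-fairness is fairness under the relation obtained by exchanging $O$ and $A$. Imposing both notions amounts to fairness under the union of the two relations. All three relations are partial orders, so Theorems \ref{t1} and \ref{t2} apply to each. They coincide in the markets used for Theorems \ref{t3} and \ref{t5}. Among our theorems, only Theorem \ref{t4} depends on the choice.}

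Student $i$ is \textbf{improved} if $j\succsim _{s}^{O}i$ and $i\succ _{s}^{A}j$ for some $j$ and $s$, and \textbf{unimproved} otherwise. The set of improved students is $I(\succ ^{O},\succ ^{A})$.

In examples, a preference is written as the list of acceptable schools, best first. A priority order is written as a list with ties in brackets. Students missing from a priority list come after it, in one fixed strict order.

\subsubsection*{Example 1}

There are four students $1,2,3,4$ and two schools $a,b$ with one seat each. The priorities are
\begin{equation*}
\succ _{a}^{O}\,=\,\succ _{b}^{O}:1,2,3,4,\qquad \succ _{a}^{A}:2,1,3,4,\qquad \succ _{b}^{A}:1,2,4,3.
\end{equation*}
The improved students are $2$ and $4$. Under $\succ ^{OA}$, the only incomparable pairs are $\{1,2\}$ at $a$ and $\{3,4\}$ at $b$.

\subsection{EADA algorithm}

An \textbf{extension} of a priority profile $\succ $ is a profile $\succ ^{\ast }$ of linear orders such that $i\succ _{s}j$ implies $i\succ _{s}^{\ast }j$.

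We run the student-proposing deferred acceptance (SPDA) algorithm under $\succ ^{\ast }$ one application at a time. A student who is not currently held applies to the best school on her list that has not rejected her. If that school then holds more students than it has seats, it rejects the lowest. The outcome is stable under $\succ ^{\ast }$ and weakly Pareto dominates every such matching (Gale and Shapley 1962; McVitie and Wilson 1971). We often use the following immediate property.

\begin{description}
\item[(R)] From the moment $s$ rejects $j$, it holds $q_{s}$ students, all ranked above $j$ by $\succ _{s}^{\ast }$.
\end{description}

We use the simplified EADA algorithm of Tang and Yu (2014), in the form given for partial orders by Kitahara and Okumura (2026b). Initially, each student's list consists of her acceptable schools.

\begin{description}
\item[Round $k$] Run SPDA under $\succ ^{\ast }$ for the remaining students and schools, using the current lists. Let $\mu ^{k}$ consist of this outcome and the assignments of the students removed earlier. Remove each school that rejected nobody in this round, together with its students, and remove the unmatched students. Delete the removed schools from all lists. Finally, if a student $e$ removed in this round has $sP_{e}\mu ^{k}(e)$, delete $s$ from the list of every $i$ with $e\succ _{s}i$.
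\end{description}

The algorithm stops after the round $K$ in which the last student is removed, and its outcome is $EA(\succ ,\succ ^{\ast })=\mu ^{K}$. It runs in polynomial time, and the outcome is stable under $\succ $; see Appendix A.1.

\section{Group Optimality and Responsive Mechanism}

\subsection{Groups for Which EADA Is Optimal}

Fix a priority profile $\succ $, an extension $\succ ^{\ast }$ and capacities $q$.

\begin{definition}
A \textbf{displacement chain} from $i_{0}$ to $i_{m}$, where $m\geq 1$, consists of distinct students $i_{0},\ldots ,i_{m}$, distinct schools $s_{1},\ldots ,s_{m}$, and pairwise disjoint sets $N_{1},\ldots ,N_{m}\subseteq I\setminus \{i_{0},\ldots ,i_{m}\}$ with $|N_{r}|=q_{s_{r}}-1$, such that

\begin{description}
\item[(D1)] $j\succ _{s_{r}}^{\ast }i_{r}$ for all $j\in N_{r}\cup \{i_{r-1}\}$ and all $r=1,\ldots ,m$;

\item[(D2)] $i_{0}\succ _{s_{1}}j$ holds for no $j\in N_{1}\cup \{i_{1}\}$.
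\end{description}

A group $T$ is \textbf{closed} if there is no displacement chain from a student outside $T$ to a student in $T$.
\end{definition}

By (D1), student $i_{r-1}$ can push $i_{r}$ out of $s_{r}$ when $N_{r}$ occupies the other seats. By (D2), the first displacement is due only to the choice of $\succ ^{\ast }$, since fairness under $\succ $ would allow $s_{1}$ to turn $i_{0}$ away instead. The sets $N_{r}$ play the same role as the scarcity condition of Ergin (2002), and they are empty when each school has one seat.

Our main result is the following characterization.

\begin{theorem}
\label{t1}Fix a priority profile $\succ $, an extension $\succ ^{\ast }$, capacities $q$ and a group $T$. The matching $EA(\succ ,\succ ^{\ast })$ is $T$-optimal for every preference profile if and only if $T$ is closed.
\end{theorem}

Appendix A.2 contains the proof.

Suppose that $\succ ^{A}$ has no ties, so that it is an extension of $\succ ^{OA}$. In any chain for $(\succ ^{OA},\succ ^{A})$, condition (D1) gives $i_{0}\succ _{s_{1}}^{A}i_{1}$, and (D2) then gives $i_{1}\succsim _{s_{1}}^{O}i_{0}$. Hence $i_{0}$ is improved, and we obtain the next statement.

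\begin{corollary}
\label{c1}Suppose that $\succ ^{A}$ has no ties. Then $EA(\succ ^{OA},\succ ^{A})$ is a $T$-optimal weakly stable matching for every preference profile if and only if $T$ contains each improved student from whom a displacement chain leads to a member of $T$.
\end{corollary}

Theorem 1 of Kitahara and Okumura (2026a) is the ``if'' part in the case where $\succ ^{O}$ has no ties either and $T\supseteq I(\succ ^{O},\succ ^{A})$.

Example 1 shows that Corollary \ref{c1} is strictly stronger even without ties. A chain must begin with $2$ displacing $1$ at $a$, or with $4$ displacing $3$ at $b$. The first can be continued by $1$ displacing $3$ or $4$ at $b$, and the second cannot be continued. The nonempty closed groups are therefore $\{2\}$, $\{1,2\}$ and the supersets of $\{2,4\}$. In particular, the EADA outcome always gives student $2$ her best weakly stable assignment, although she is not the only improved student. Student $4$ has no such guarantee.

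Unions and intersections of closed groups are closed. Hence each group has a unique smallest superset for which the EADA outcome is always optimal.

\subsection{Choosing the Matching for a Given Group}

We now fix the group and let the matching depend on it. A $T$-optimal matching always exists, because the set of stable matchings is finite and nonempty. Two features of the theorem of Kitahara and Okumura (2026a) go beyond existence: one matching serves all supersets of the group, and it is found in polynomial time. We examine each feature.

\begin{definition}
Two distinct students are \textbf{rivals} if, for some school $s$, both are $\succ _{s}$-minimal in one set of more than $q_{s}$ students. A group $T$ is a \textbf{cover} if no two students outside $T$ are incomparable at any school.
\end{definition}

Given $T$, construct an extension $\succ ^{T}$ of $\succ $ from the top down. At each school $s$, repeatedly list a student who is $\succ _{s}$-maximal among those not yet listed, choosing a member of $T$ whenever possible.

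\begin{theorem}
\label{t2}Fix a priority profile $\succ $ and a group $T$.

\begin{description}
\item[(i)] For given capacities, a robustly $T$-optimal matching exists for every preference profile if and only if no two students outside $T$ are rivals.

\item[(ii)] Such a matching exists for all capacities and all preference profiles if and only if $T$ is a cover. In that case, $EA(\succ ,\succ ^{T})$ is robustly $T$-optimal.
\end{description}
\end{theorem}

We prove this in Appendix A.3.

Without ties, $T$ is a cover for $\succ ^{OA}$ exactly when it contains at least one student from each pair that the adjustment reverses. The improved students form one cover, but there may be many others. In Example 1, the group $\{1,4\}$ is a cover, although it contains neither all the students who overtake nor all those who are overtaken.

A group that omits only one student is always a cover, so an optimal matching for it can be found in polynomial time. Omitting two students changes this, even if robustness is not required.

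\begin{theorem}
\label{t3}Given a market and a group $T$, it is NP-hard to find a $T$-optimal weakly stable matching. This remains true when $\succ ^{O}$ and $\succ ^{A}$ have no ties, only two students are outside $T$, only one of them is improved, and the two are incomparable at only one school.
\end{theorem}

The reduction is given in Appendix A.4.

\subsection{Responsiveness with Ties}

A \textbf{mechanism} $\phi $ selects a matching in every market. We suppress $I$, $S$, $P$ and $q$ and write $\phi (\succ ^{O},\succ ^{A})$. Without ties, the following notions reduce to those of Kitahara and Okumura (2026a).

\begin{definition}
Given $\succ ^{O}$, the adjustment $\succ ^{A}$ is \textbf{stronger} than $\succ ^{A^{\prime }}$ if $j\succsim _{s}^{O}i$ and $i\succ _{s}^{A^{\prime }}j$ always imply $i\succ _{s}^{A}j$. A mechanism $\phi $ is \textbf{group-robust responsive} if, in every such case, $\phi (\succ ^{O},\succ ^{A^{\prime }})$ does not Pareto dominate $\phi (\succ ^{O},\succ ^{A})$ for any $T\supseteq I(\succ ^{O},\succ ^{A})$.
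\end{definition}

Fix a linear order $\tau $ on $I$, such as the result of a lottery. Obtain $\succ _{s}^{\tau }$ from $\succ _{s}^{OA}$ by adding each pair $(i,j)$ of unimproved students with $i\sim _{s}^{O}j$ and $i\,\tau \,j$. Two such students are also tied in $\succ _{s}^{A}$, so $\succ _{s}^{OA}$ compares them in the same way with every third student. Hence $\succ _{s}^{\tau }$ is a partial order.

Let $\succ _{s}^{\ast \tau }$ rank students by $\succ _{s}^{A}$, breaking ties first by $\succ _{s}^{O}$, then in favor of improved students, and last by $\tau $. This is an extension of $\succ _{s}^{\tau }$. Define
\begin{equation*}
\phi ^{\tau }(\succ ^{O},\succ ^{A})=EA(\succ ^{\tau },\succ ^{\ast \tau }).
\end{equation*}
Thus the lottery creates binding priorities only among unimproved students. Without ties, $\phi ^{\tau }$ is the mechanism of Kitahara and Okumura (2026a).

\begin{theorem}
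\label{t4}On the domain of all weak orders, $\phi ^{\tau }$ selects weakly stable matchings and is group-robust responsive. If no original order ties two unimproved students, its outcome is robustly $I(\succ ^{O},\succ ^{A})$-optimal, and in particular student-optimal.
\end{theorem}

\textbf{Proof.} The outcome is stable under $\succ ^{\tau }$, which contains $\succ ^{OA}$, so it is weakly stable.

Let $i$ be unimproved and suppose that $i\succ _{s}^{\ast \tau }j$. Then $i\succsim _{s}^{A}j$. If $i\succ _{s}^{A}j$, then $i\succ _{s}^{O}j$ because $i$ is unimproved. If $i\sim _{s}^{A}j$, then either $i\succ _{s}^{O}j$, or $j$ is an unimproved student with $i\sim _{s}^{O}j$ and $i\,\tau \,j$. In every case $i\succ _{s}^{\tau }j$. Hence no displacement chain for $(\succ ^{\tau },\succ ^{\ast \tau })$ starts at $i$. By Theorem \ref{t1}, the outcome is robustly $I(\succ ^{O},\succ ^{A})$-optimal under $\succ ^{\tau }$. This proves the last assertion, because in that case $\succ ^{\tau }$ equals $\succ ^{OA}$.

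Responsiveness now follows from the inclusion argument of Kitahara and Okumura (2026a). Let $\succ ^{A}$ be stronger than $\succ ^{A^{\prime }}$. Then $\succ ^{OA}$ is contained in $\succ ^{OA^{\prime }}$, and each student who is unimproved under $\succ ^{A}$ is unimproved under $\succ ^{A^{\prime }}$. So the profile $\succ ^{\tau }$ built from $\succ ^{A}$ is contained in the one built from $\succ ^{A^{\prime }}$, and $\phi ^{\tau }(\succ ^{O},\succ ^{A^{\prime }})$ is stable under the former. By the preceding paragraph, it does not Pareto dominate $\phi ^{\tau }(\succ ^{O},\succ ^{A})$ for any $T\supseteq I(\succ ^{O},\succ ^{A})$. \textbf{Q.E.D.}\medskip

Two further properties would be desirable. The first is student optimality under all ties. The second is responsiveness for the students who gain priority in the step from $\succ ^{A^{\prime }}$ to $\succ ^{A}$, who may be far fewer than $I(\succ ^{O},\succ ^{A})$. For one student, this is the respect for improvements of Balinski and S\"{o}nmez (1999), which SPDA satisfies.\footnote{Hirata et al. (2022) show that a group version fails for every conventionally stable mechanism. Theorem \ref{t5} concerns weak stability, and part (ii) needs only one student.} Neither property can be added.

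\begin{theorem}
\label{t5}Let $\phi $ be any mechanism that always selects a student-optimal weakly stable matching.

\begin{description}
\item[(i)] $\phi $ is not group-robust responsive, even on profiles whose only tie is between two students at one school.

\item[(ii)] There is a market with profiles $\succ ^{O}$, $\succ ^{A^{\prime }}$ and $\succ ^{A}$ without ties such that $\succ ^{A}$ is stronger than $\succ ^{A^{\prime }}$, it differs from $\succ ^{A^{\prime }}$ only in raising one student by one place at one school, and this student strictly prefers $\phi (\succ ^{O},\succ ^{A^{\prime }})$ to $\phi (\succ ^{O},\succ ^{A})$.
\end{description}
\end{theorem}

The two markets are constructed in Appendix A.5.

\section{Applications}

\subsection{Priority-based Affirmative Action with Tied Scores}

Let $I^{m}$ be the set of minority students. Student $i$ has a score $\sigma _{i}^{s}$ and a bonus $b_{i}^{s}\geq 0$ at school $s$, and majority students receive no bonus. The original order ranks students by $\sigma _{i}^{s}$, and the adjusted order ranks them by $\sigma _{i}^{s}+b_{i}^{s}$. Unlike Kitahara and Okumura (2026a), we do not require these numbers to be distinct.

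Let $b^{\prime }$ be a second bonus profile of this kind, inducing $\succ ^{A^{\prime }}$. We compare the two by their condition that no bonus advantage shrinks:
\begin{equation}
b_{i}^{\prime s}>b_{j}^{\prime s}\ \Longrightarrow \ b_{i}^{\prime s}-b_{j}^{\prime s}\leq b_{i}^{s}-b_{j}^{s}\qquad \text{for all }i,j,s.  \label{bonus}
\end{equation}

\begin{proposition}
If no two majority students have equal scores at any school, then $EA(\succ ^{OA},\succ ^{I^{m}})$ is a robustly $I^{m}$-optimal weakly stable matching. For arbitrary scores, if (\ref{bonus}) holds, then $\phi ^{\tau }(\succ ^{O},\succ ^{A^{\prime }})$ does not Pareto dominate $\phi ^{\tau }(\succ ^{O},\succ ^{A})$ for $I^{m}$.
\end{proposition}

\textbf{Proof.} Under the first hypothesis, $I^{m}$ is a cover, and Theorem \ref{t2} applies. For the second assertion, suppose that $j\succsim _{s}^{O}i$ and $i\succ _{s}^{A^{\prime }}j$. Then
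\begin{equation*}
0\leq \sigma _{j}^{s}-\sigma _{i}^{s}<b_{i}^{\prime s}-b_{j}^{\prime s}\leq b_{i}^{s}-b_{j}^{s},
\end{equation*}
so $i\succ _{s}^{A}j$. Thus $\succ ^{A}$ is stronger than $\succ ^{A^{\prime }}$. No majority student is improved, so Theorem \ref{t4} applies. \textbf{Q.E.D.}

\subsection{A Nationwide Examination}

Suppose now that scores and bonuses do not depend on the school and that the adjusted scores are distinct. In this case, optimality holds for parts of the minority group as well as for the whole.

\begin{proposition}
For every $k\leq |I^{m}|$, the matching $EA(\succ ^{OA},\succ ^{A})$ is optimal for the group of the $k$ minority students with the highest adjusted scores.
\end{proposition}

\textbf{Proof.} By (D1), adjusted scores fall along a displacement chain. A chain that ends in the group therefore starts at an improved student with a higher adjusted score than some member. She is a minority student, so she belongs to the group. Corollary \ref{c1} applies. \textbf{Q.E.D.}

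\section{Concluding Remarks}

Theorems \ref{t1} and \ref{t2} characterize guarantees that hold at every preference profile. At a particular profile, the EADA outcome may also be optimal for groups that are not closed. We have not determined the complexity of testing closedness. Nor do we know whether the matching in Theorem \ref{t2}(i) can always be found in polynomial time when the group is not a cover, a case that arises only if some school has several seats.

Theorem \ref{t5}(i) relies on the group-robust form of responsiveness. Suppose that responsiveness is required only for the group $I(\succ ^{O},\succ ^{A})$ itself. Then it is compatible with student optimality under all ties, since one can apply a serial dictatorship to the weakly stable matchings with the improved students first. This argument does not provide a polynomial-time mechanism.

\section*{References}

\begin{description}
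\item Balinski, M., S\"{o}nmez, T. 1999. A tale of two mechanisms: Student placement. Journal of Economic Theory 84(1), 73--94.

\item Dur, U., Gitmez, A.A., Y\i lmaz, \"{O}. 2019. School choice under partial fairness. Theoretical Economics 14(4), 1309--1346.

\item Erdil, A., Ergin, H. 2008. What's the matter with tie-breaking? Improving efficiency in school choice. American Economic Review 98(3), 669--689.

\item Ergin, H. 2002. Efficient resource allocation on the basis of priorities. Econometrica 70(6), 2489--2497.

\item Gale, D., Shapley, L.S. 1962. College admissions and the stability of marriage. American Mathematical Monthly 69(1), 9--15.

\item Hiraguchi, T. 1955. On the dimension of orders. Science Reports of Kanazawa University 4, 1--20.

\item Hirata, D., Kasuya, Y., Okumura, Y. 2022. Stability, strategy-proofness, and respect for improvements. SSRN 3876865.

\item Jiao, Z., Shen, Z. 2021. School choice with priority-based affirmative action: A responsive solution. Journal of Mathematical Economics 92, 1--9.

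\item Kesten, O. 2010. School choice with consent. Quarterly Journal of Economics 125(3), 1297--1348.

\item Kitahara, M., Okumura, Y. 2021. Improving efficiency in school choice under partial priorities. International Journal of Game Theory 50, 971--987.

\item Kitahara, M., Okumura, Y. 2023. School choice with multiple priorities. arXiv:2308.04780.

\item Kitahara, M., Okumura, Y. 2026a. School choice problems with priority adjustments. arXiv:2609.12558.

\item Kitahara, M., Okumura, Y. 2026b. Stable improvement cycle mechanism versus efficiency-adjusted deferred acceptance mechanism beyond weak priority orders. arXiv:2609.12543.

\item Knuth, D.E. 1976. Mariages Stables. Les Presses de l'Universit\'{e} de Montr\'{e}al.

\item Kojima, F. 2012. School choice: Impossibilities for affirmative action. Games and Economic Behavior 75(2), 685--693.

\item Manlove, D.F., Irving, R.W., Iwama, K., Miyazaki, S., Morita, Y. 2002. Hard variants of stable marriage. Theoretical Computer Science 276, 261--279.

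\item McVitie, D.G., Wilson, L.B. 1971. The stable marriage problem. Communications of the ACM 14(7), 486--490.

\item Reny, P.J. 2022. Efficient matching in the school choice problem. American Economic Review 112(6), 2025--2043.

\item Tang, Q., Yu, J. 2014. A new perspective on Kesten's school choice with consent idea. Journal of Economic Theory 154, 543--561.
\end{description}

\newpage

\section*{Appendix}

\subsection*{A.1 Properties of the EADA algorithm}

Each round removes a student. This is clear if some remaining student ends the round unmatched. Otherwise, the last application of the round causes no rejection. It therefore goes to a school with a vacancy, and by (R) that school has rejected nobody. Hence $K\leq |I|$.

The first lemma is standard.

\begin{lemma}
\label{waste}If $\nu $ weakly Pareto dominates an individually rational and non-wasteful matching $\mu $, then $\nu $ also has these two properties.
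\end{lemma}

\textbf{Proof.} Individual rationality is clear. A school with a vacancy at $\mu $ is desired by nobody, so it receives no new student at $\nu $. Hence $|\nu (s)|\leq |\mu (s)|$ for every $s$. Every student matched at $\mu $ is matched at $\nu $, so all these inequalities are equalities. A school desired at $\nu $ is desired at $\mu $, and is therefore full at both. \textbf{Q.E.D.}\medskip

Parts (a) and (c) of the next lemma are due to Kitahara and Okumura (2026b). We include a proof to keep the paper self-contained.

\begin{lemma}
\label{rounds}The following statements hold for $k=1,\ldots ,K$.

\begin{description}
\item[(a)] $\mu ^{k}$ weakly Pareto dominates $\mu ^{r}$ for all $r<k$.

\item[(b)] If $i$ desires $s$ at $\mu ^{k}$, then either $s$ rejects $i$ in Round $k$, or some student $e$ removed before Round $k$ desires $s$ at $\mu ^{k}$ and satisfies $e=i$ or $e\succ _{s}i$.

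\item[(c)] $\mu ^{k}$ is stable under $\succ $.
\end{description}
\end{lemma}

\textbf{Proof.} For $k=1$, the statements follow from the properties of SPDA. Let $k\geq 2$ and assume them for all earlier rounds.

(a) Since $\mu ^{k-1}$ is fair under $\succ $, each remaining student $i$ still has $\mu ^{k-1}(i)$ on her list. Each remaining school keeps all its students, and lists only shrink. So the restriction of $\mu ^{k-1}$ is stable under $\succ ^{\ast }$ in the problem of Round $k$, and the SPDA outcome weakly Pareto dominates it.

(b) The matching $\mu ^{k}$ is individually rational, so $s$ is initially on the list of $i$. Let $r\leq k$ be the last round in which $i$ participates with $s$ on her list. By (a), $sP_{i}\mu ^{r}(i)$, so $s$ rejects $i$ in Round $r$. If $r=k$, we are done. Suppose that $r<k$. School $s$ is not removed in Round $r$. Hence that round removes either $i$ or some $e\succ _{s}i$ who desires $s$ at $\mu ^{r}$. Removed students keep their assignments, so (b) follows.

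(c) By (a) and Lemma \ref{waste}, only fairness needs proof. Suppose that $i$ desires $s=\mu ^{k}(j)$ at $\mu ^{k}$ and $i\succ _{s}j$. If $j$ was removed in Round $r<k$, then (a) shows that $\mu ^{r}$ is not fair, a contradiction. So $s$ holds $j$ at the end of Round $k$, and by (R) it does not reject $i$ in that round. By (b) and transitivity, a student $e\succ _{s}j$ who desires $s$ was removed earlier. But then $s$ was deleted from the list of $j$, a contradiction. \textbf{Q.E.D.}\medskip

The third lemma adapts the counting argument of Kitahara and Okumura (2026a, Claim 1). It is also close in spirit to the analysis of priority-efficient matchings in Reny (2022).

\begin{lemma}
\label{key}Let $\rho $ be a matching that is fair under $\succ $. Suppose that there are no round $k$, school $s$ and students $i\in \mu ^{k}(s)$ and $j\in \rho (s)$ such that $sP_{i}\rho (i)$ and $i\succ _{s}^{\ast }j$. Then $\mu ^{K}$ weakly Pareto dominates $\rho $.
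\end{lemma}

\textbf{Proof.} Suppose otherwise. Among the students who prefer $\rho $ to $\mu ^{K}$, let $t$ be one who is removed earliest, say in Round $k$. Then
\begin{equation}
\mu ^{k}(e)\,R_{e}\,\rho (e)\quad \text{for every }e\text{ removed before Round }k.  \label{early}
\end{equation}
Let $W=\{j\mid \rho (j)P_{j}\mu ^{k}(j)\}$ and $Z=\{\rho (j)\mid j\in W\}$. Then $t\in W$, and $Z\subseteq S$ because $\mu ^{k}$ is individually rational.

Take $j\in W$ and let $s=\rho (j)$. Consider the second alternative of Lemma \ref{rounds}(b) for $j$ and $s$. By (\ref{early}), the student $e$ in that alternative would desire $s$ at $\rho $. This is impossible if $e=j$, and it contradicts the fairness of $\rho $ if $e\succ _{s}j$. Hence $s$ rejects $j$ in Round $k$. By (R), $s$ is full at $\mu ^{k}$, and each $i\in \mu ^{k}(s)$ satisfies $i\succ _{s}^{\ast }j$. The hypothesis then gives $\rho (i)R_{i}s$. Thus $\rho (i)=s$ or $i\in W$, and in both cases $\rho (i)\in Z$.

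We have shown that the schools in $Z$ are full at $\mu ^{k}$ and that all their students are assigned within $Z$ at $\rho $. Student $t$ is not among these students, because she is removed in Round $k$ and every school in $Z$ rejects someone in that round. Yet $\rho (t)\in Z$. So $\rho $ exceeds the total capacity of $Z$, a contradiction. \textbf{Q.E.D.}

\subsection*{A.2 Proof of Theorem \ref{t1}}

Write $\mu ^{\ast }=\mu ^{K}=EA(\succ ,\succ ^{\ast })$.

\medskip \noindent \textbf{Necessity.} Take a displacement chain with $i_{0}\notin T$ and $i_{m}\in T$. Consider the preferences
\begin{equation*}
P_{i_{0}}:s_{1},\qquad P_{i_{r}}:s_{r},s_{r+1}\ \ (0<r<m),\qquad P_{i_{m}}:s_{m}.
\end{equation*}
The members of $N_{r}$ accept only $s_{r}$, and all other students accept no school.

By (D1), the matching that assigns $N_{r}\cup \{i_{r-1}\}$ to $s_{r}$ for every $r$ is stable under $\succ ^{\ast }$. It is therefore weakly Pareto dominated by $\mu ^{1}$, and hence by $\mu ^{\ast }$. It follows that $N_{1}\cup \{i_{0}\}$ fills $s_{1}$ at $\mu ^{\ast }$, then that $N_{2}\cup \{i_{1}\}$ fills $s_{2}$, and so on. Thus $\mu ^{\ast }(i_{m})=\emptyset $.

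Let $\nu $ assign $N_{r}\cup \{i_{r}\}$ to $s_{r}$ for every $r$ and leave the others unmatched. Every student except $i_{0}$ obtains her best alternative. Student $i_{0}$ desires only $s_{1}$, which is full, so (D2) shows that $\nu $ is stable under $\succ $. It Pareto dominates $\mu ^{\ast }$ for $T$.

\medskip \noindent \textbf{Sufficiency.} Suppose that, at some preference profile, a matching $\nu $ is stable under $\succ $ and Pareto dominates $\mu ^{\ast }$ for $T$. We construct a displacement chain from outside $T$ into $T$.

\medskip \noindent \textit{Step 1: An auxiliary procedure.} Let $\beta (i)$ be the better of $\mu ^{\ast }(i)$ and $\nu (i)$ for student $i$. The map $\beta $ need not be a matching. Call a school $s$ \textbf{admissible} for $i$ if
\begin{equation*}
\beta (i)\,R_{i}\,s\,P_{i}\,\emptyset \quad \text{and there is no }e\text{ with }e\succ _{s}i\text{ and }sP_{e}\beta (e).
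\end{equation*}
Each of $\nu ,\mu ^{1},\ldots ,\mu ^{K}$ is individually rational and fair under $\succ $, and no student prefers any of them to $\beta $. Hence a school assigned to $i$ by one of these matchings is admissible for $i$.

Run SPDA under $\succ ^{\ast }$, with each student's list restricted to her admissible schools. Let $\rho $ be the outcome.

\medskip \noindent \textit{Step 2: $\mu ^{\ast }$ weakly Pareto dominates $\rho $.} We check the hypotheses of Lemma \ref{key}.

Suppose that $i$ desires $s=\rho (j)$ at $\rho $ and $i\succ _{s}j$. Then $sP_{i}\emptyset $. Since $s$ is admissible for $j$, we have $\beta (i)R_{i}s$. For the same reason and by transitivity, no $e\succ _{s}i$ has $sP_{e}\beta (e)$. So $s$ is admissible for $i$ and must have rejected her. As $i\succ _{s}^{\ast }j$, this contradicts (R). Hence $\rho $ is fair under $\succ $.

Next, suppose that $i\in \mu ^{k}(s)$ and $sP_{i}\rho (i)$. Then $s$ is admissible for $i$ and has rejected her. By (R), no $j\in \rho (s)$ satisfies $i\succ _{s}^{\ast }j$. Thus Lemma \ref{key} applies.

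\medskip \noindent \textit{Step 3: Stopping the procedure.} Every $i\in T$ has $\beta (i)=\nu (i)$. So she applies first to $\nu (i)$ if it is a school, and she never applies if $\nu (i)=\emptyset $. Some member of $T$ prefers $\nu $ to $\mu ^{\ast }$, and by Step 2 she prefers $\nu $ to $\rho $. She is therefore rejected at some point.

Stop the procedure just after the first rejection of a member of $T$. Call that student $t$, and let $\lambda $ be the tentative matching at that moment. Then $\lambda (t)=\emptyset $, the school $\nu (t)$ has rejected $t$, and
\begin{equation}
i\in T\text{ and }\lambda (i)\in S\quad \Longrightarrow \quad \lambda (i)=\nu (i).  \label{stop}
\end{equation}

\noindent \textit{Step 4: A path of schools.} For each student $i$ with $\lambda (i)\in S$ and $\nu (i)P_{i}\lambda (i)$, draw an arc labeled $i$ from $\lambda (i)$ to $\nu (i)$. The school $\nu (i)$ is admissible for $i$, so it has already rejected her. Let $Z$ consist of $\nu (t)$ and all schools reachable from it along arcs. Each school in $Z$ has rejected someone and is thus full at $\lambda $.

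Suppose that every student held in $Z$ at $\lambda $ weakly prefers $\nu $ to $\lambda $. Then $\nu $ assigns all of them within $Z$, and it also assigns $t$ there. This exceeds the capacity of $Z$. Hence there are $s_{1}\in Z$ and $\ell \in \lambda (s_{1})$ with $s_{1}P_{\ell }\nu (\ell )$. Take a path of distinct schools
\begin{equation*}
\nu (t)=s_{m}\rightarrow s_{m-1}\rightarrow \cdots \rightarrow s_{1},
\end{equation*}
where $m=1$ is allowed. Let $i_{m}=t$, and for $1\leq r<m$ let $i_{r}$ be the label of the arc from $s_{r+1}$ to $s_{r}$. For every $r\geq 1$, we have $\nu (i_{r})=s_{r}$, and $s_{r}$ has rejected $i_{r}$.

\medskip \noindent \textit{Step 5: The chain.} Let $i_{0}$ be $\succ _{s_{1}}$-minimal in
\begin{equation*}
Y=\{\ell \}\cup \{j\in \lambda (s_{1})\mid \ell \succ _{s_{1}}j\}.
\end{equation*}
Student $\ell $ desires $s_{1}$ at the fair matching $\nu $, so no member of $Y$ belongs to $\nu (s_{1})$. By (\ref{stop}), $i_{0}\notin T$.

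Put $N_{r}=\lambda (s_{r})\setminus \{i_{r-1}\}$. We have $\lambda (i_{r-1})=s_{r}$ for $r=1,\ldots ,m$ and $\lambda (i_{m})=\emptyset $. Hence the students $i_{0},\ldots ,i_{m}$ are distinct, and the sets $N_{r}$ are pairwise disjoint, avoid these students and have $q_{s_{r}}-1$ members each. Condition (D1) follows from (R).

For (D2), suppose that $i_{0}\succ _{s_{1}}j$. Then $\ell \succ _{s_{1}}j$. If $j\in N_{1}$, then $j\in Y$, contrary to the choice of $i_{0}$. If $j=i_{1}$, then $j\in \nu (s_{1})$, contrary to the fairness of $\nu $. So we have a displacement chain from $i_{0}\notin T$ to $t\in T$, and $T$ is not closed. \textbf{Q.E.D.}

\subsection*{A.3 Proof of Theorem \ref{t2}}

(i) Suppose that $i,j\notin T$ are rivals. Then, for some $s$, both are $\succ _{s}$-minimal in a set $X$, which we may shrink to exactly $q_{s}+1$ students. Let the members of $X$ accept only $s$, and let the other students accept no school. Any stable matching $\mu $ leaves some $u\in X$ unmatched. By symmetry, assume that $u\neq i$. The matching that assigns $X\setminus \{i\}$ to $s$ is stable, and it Pareto dominates $\mu $ for $I\setminus \{i\}\supseteq T$. Hence no robustly $T$-optimal matching exists.

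Conversely, suppose that no two students outside $T$ are rivals. We adapt Conway's lattice argument (see Knuth 1976). Order the students with the members of $T$ first, and let $\mu $ be the lexicographically best stable matching in this order. Let $\nu $ be a stable matching with $\nu (i)R_{i}\mu (i)$ for all $i\in T$. It suffices to show that $\mu $ weakly Pareto dominates $\nu $. By the choice of $\mu $, the two matchings agree on $T$.

Let $\beta (i)$ be the better of $\mu (i)$ and $\nu (i)$. Suppose that $X=\{i\mid \beta (i)=s\}$ has more than $q_{s}$ members for some school $s$. Then $X\setminus \nu (s)$ and $X\setminus \mu (s)$ are nonempty. Since $X\subseteq \mu (s)\cup \nu (s)$, these two sets are disjoint and contain no member of $T$. Each member of $X\setminus \nu (s)$ desires $s$ at $\nu $, so she has priority over nobody in $\nu (s)$. Thus a student who is $\succ _{s}$-minimal in $X\setminus \nu (s)$ is $\succ _{s}$-minimal in $X$. The same holds for $X\setminus \mu (s)$. This gives two rivals outside $T$, a contradiction.

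So $\beta $ is a matching. It is fair, because a violation at $\beta $ in favor of a student $j$ would also be a violation at whichever of $\mu $ and $\nu $ assigns $\beta (j)$ to $j$. By Lemma \ref{waste}, $\beta $ is stable. The choice of $\mu $ now gives $\beta =\mu $, as required.

(ii) If $T$ is not a cover, two students outside $T$ are incomparable at some school. They are rivals when all capacities equal one, so (i) applies.

Now let $T$ be a cover. We verify a property of $\succ ^{T}$ that goes back to Hiraguchi (1955). Consider the step at which a student $i\notin T$ is listed at school $s$. No member of $T$ is maximal among the students not yet listed. At most one student outside $T$ is maximal, since any two of them are comparable. So $i$ is the only maximal student, and she is above all the others under $\succ _{s}$. Hence $i\succ _{s}^{T}j$ implies $i\succ _{s}j$, and no displacement chain for $(\succ ,\succ ^{T})$ starts outside $T$. Every superset of $T$ is therefore closed, and Theorem \ref{t1} applies. \textbf{Q.E.D.}

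\subsection*{A.4 Proof of Theorem \ref{t3}}

The following observation is used here and in Appendix A.5.

\begin{lemma}
\label{home}Suppose that each student in $H\subseteq I$ is a \textbf{resident} of one acceptable school, called her \textbf{home}. Suppose that each home has exactly as many seats as residents and gives its residents priority over all other students. Suppose also that members of $H$ accept no schools other than homes. Then, in every stable matching, all members of $H$ are matched and they fill all the homes.
\end{lemma}

\textbf{Proof.} An unmatched member of $H$ would desire her home. That school would be full and would thus hold a non-resident, contrary to fairness. So all members of $H$ are matched to homes, which have $|H|$ seats in total. \textbf{Q.E.D.}\medskip

We reduce from the following problem, which is NP-complete (Manlove et al. 2002). There are $n$ students with strict, possibly incomplete, preference lists and $n$ schools with one seat each and weak priority orders. The question is whether some stable matching matches every student. We call such a matching a \textbf{solution}.

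\medskip \noindent \textit{The market.} Index both sides of the given instance by $1,\ldots ,n$. For $k\in \{1,2\}$, write $\bar{k}=3-k$. Block $k$ has schools $w_{1}^{k},\ldots ,w_{n}^{k}$ with one seat each, schools $g^{k}$ and $h^{k}$ with $n$ seats each, and students $x_{a}^{k},y_{a}^{k},u_{a}^{k}$ for $a=1,\ldots ,n$. Outside the blocks are two students $e^{1},e^{2}$ and a school $z$ with one seat. Let $T=I\setminus \{e^{1},e^{2}\}$.

Let $L_{a}^{k}$ be the list of student $a$ in the given instance, with each school $b$ replaced by $w_{b}^{k}$. The preferences are
\begin{align*}
x_{a}^{k}& :g^{k},L_{a}^{k},g^{\bar{k}},h^{k}, & y_{a}^{k}& :h^{k},w_{a}^{k}, \\
e^{k}& :z,w_{1}^{k},\ldots ,w_{n}^{k},g^{\bar{k}}, & u_{a}^{k}& :w_{a}^{k},g^{k}.
\end{align*}
Let $X^{k}$, $Y^{k}$ and $U^{k}$ list the students $x_{a}^{k}$, $y_{a}^{k}$ and $u_{a}^{k}$, respectively, by increasing index. Let $V_{a}^{k}$ and $\tilde{V}_{a}^{k}$ list $x_{1}^{k},\ldots ,x_{n}^{k}$ according to the weak order of school $a$, with ties broken by increasing and by decreasing index, respectively. The priorities are
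\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\text{school} & \text{original} & \text{adjusted} \\ \hline
w_{a}^{k} & y_{a}^{k},e^{k},V_{a}^{k},u_{a}^{k} & y_{a}^{k},u_{a}^{k},e^{k},\tilde{V}_{a}^{k} \\
g^{k} & U^{k},e^{\bar{k}},X^{\bar{k}},X^{k} & \text{unchanged} \\
h^{k} & X^{k},Y^{k} & \text{unchanged} \\
z & e^{1},e^{2} & e^{2},e^{1}
\end{array}
\end{equation*}
There are no ties, $e^{1}$ is unimproved, and $e^{1}$ and $e^{2}$ are incomparable only at $z$. At $w_{a}^{k}$, the relation $\succ ^{OA}$ ranks $x_{1}^{k},\ldots ,x_{n}^{k}$ exactly as school $a$ ranks the students of the given instance. Lemma \ref{home} applies with $H=T$, where the homes of $x_{a}^{k}$, $y_{a}^{k}$ and $u_{a}^{k}$ are $h^{k}$, $w_{a}^{k}$ and $g^{k}$.

\medskip \noindent \textit{Two weakly stable matchings.} Suppose that a solution $M$ exists. For each $k$, define $\nu ^{k}$ as follows. Assign $e^{k}$ to $z$ and leave $e^{\bar{k}}$ unmatched. Give every student in block $\bar{k}$ her first choice. In block $k$, assign $x_{a}^{k}$ to $w_{M(a)}^{k}$, $y_{a}^{k}$ to $h^{k}$, and $u_{a}^{k}$ to $g^{k}$.

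This matching is individually rational and fills every school. For fairness, we go through the students who desire some school.

\begin{itemize}
\item Student $x_{a}^{k}$ desires $g^{k}$, which holds its residents. She may also desire some schools in $L_{a}^{k}$, where she has no priority over the holders because $M$ is stable.

\item Student $u_{a}^{k}$ desires $w_{a}^{k}$, whose holder is above her in the original order.

\item Student $e^{\bar{k}}$ desires $g^{k}$, which holds its residents. She also desires $z$ and the schools $w_{a}^{\bar{k}}$, where she is incomparable with the holders.
\end{itemize}

Hence $\nu ^{k}$ is weakly stable.

\medskip \noindent \textit{Recovering a solution.} Continue to assume that a solution exists, and let $\mu $ be any $T$-optimal weakly stable matching. By Lemma \ref{home}, all members of $T$ are matched, and $e^{1}$ and $e^{2}$ can be assigned only to $z$. So some $e^{k}$ is unmatched. Fairness toward $e^{k}$ keeps the students in $X^{k}$ out of $w_{1}^{k},\ldots ,w_{n}^{k}$, and it keeps the students in both $X^{1}$ and $X^{2}$ out of $g^{\bar{k}}$. The $3n$ students of block $k$ therefore fill the $3n$ seats of block $k$. Consequently, each $x_{a}^{\bar{k}}$ is assigned to a school in $L_{a}^{\bar{k}}$ or to $h^{\bar{k}}$.

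Suppose that some $x_{a}^{\bar{k}}$ is assigned to $h^{\bar{k}}$. She desires $g^{k}$, so no student in $X^{k}$ is assigned there. Then $X^{k}$ fills $h^{k}$. This forces each $y_{b}^{k}$ to $w_{b}^{k}$, and in turn each $u_{b}^{k}$ to $g^{k}$. Every student in block $k$ thus has her worst acceptable school. The matching $\nu ^{k}$ makes all of them weakly better off, makes those in $X^{k}$ strictly better off, and gives everyone in block $\bar{k}$ her first choice. This contradicts the $T$-optimality of $\mu $.

Hence every $x_{a}^{\bar{k}}$ is assigned to a school in $L_{a}^{\bar{k}}$, and the fairness of $\mu $ makes this assignment a solution. We can therefore decide whether a solution exists by computing one $T$-optimal weakly stable matching and checking whether its restriction to $X^{1}$ or to $X^{2}$ is a solution. The market has $6n+2$ students and $2n+5$ schools, so the reduction is polynomial. \textbf{Q.E.D.}

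\subsection*{A.5 Proof of Theorem \ref{t5}}

In both parts, $k$ ranges over $\{1,2\}$ and $\bar{k}=3-k$. Lemma \ref{home} applies with $H=I\setminus \{e\}$, the home of each member of $H$ being the last school on her list. All schools are homes. Hence, in every weakly stable matching, $e$ is the only unmatched student and every school is full.

\medskip \noindent \textbf{Part (i).} There are nine students $i_{k},x_{k},y_{k},u,v,e$ and seven schools $a_{k},b_{k},c,d,z$. School $d$ has two seats, and the others have one. The preferences and original priorities are
\begin{equation*}
\begin{array}{rl@{\qquad\qquad}rl}
i_{k}: & z,a_{k},d & a_{k}: & y_{k},i_{k},x_{k} \\
x_{k}: & a_{k},c,b_{k} & b_{k}: & x_{k},y_{k} \\
y_{k}: & b_{k},a_{k} & c: & v,e,x_{1},x_{2},u \\
u: & c,z & d: & i_{1},i_{2},v \\
v: & d,c & z: & u,[i_{1},i_{2}] \\
e: & c &  &
\end{array}
\end{equation*}
The adjustment $\succ ^{A_{k}}$ changes only two orders, to
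\begin{equation*}
c:v,x_{k},u,e,x_{\bar{k}}\qquad \text{and}\qquad a_{\bar{k}}:y_{\bar{k}},x_{\bar{k}},i_{\bar{k}}.
\end{equation*}
The adjustment $\succ ^{A}$ changes only three orders, to
\begin{equation*}
c:v,u,x_{2},x_{1},e,\qquad a_{1}:y_{1},x_{1},i_{1},\qquad a_{2}:y_{2},x_{2},i_{2}.
\end{equation*}
At $c$, it reverses every pair among $e,x_{1},x_{2},u$. So it is stronger than both $\succ ^{A_{1}}$ and $\succ ^{A_{2}}$. Its improved students are $u$, $x_{1}$ and $x_{2}$.

Let $\alpha ^{k}$ leave $e$ unmatched, assign $i_{\bar{k}}$ to $d$, and give everyone else her first choice. All schools are full. Under $(\succ ^{O},\succ ^{A_{k}})$, student $e$ is incomparable with the holder of $c$, and $i_{\bar{k}}$ is incomparable with the holders of $z$ and $a_{\bar{k}}$. So $\alpha ^{k}$ is weakly stable.

Let $\mu $ be any weakly stable matching under $(\succ ^{O},\succ ^{A_{k}})$. Both orders rank $e$ above $x_{\bar{k}}$ at $c$, so $\mu (x_{\bar{k}})\neq c$. Hence $x_{\bar{k}}$ and $y_{\bar{k}}$ fill $a_{\bar{k}}$ and $b_{\bar{k}}$, and $\mu (i_{\bar{k}})\neq a_{\bar{k}}$. Suppose that $\mu (i_{\bar{k}})=z$. Then $\mu (u)=c$. Both orders rank $x_{k}$ above $u$ at $c$, so $\mu (x_{k})=a_{k}$. Both orders rank $i_{k}$ above $x_{k}$ at $a_{k}$, so $\mu (i_{k})=z$, which exceeds the capacity of $z$. Thus $\mu (i_{\bar{k}})=d$, and $\alpha ^{k}$ weakly Pareto dominates $\mu $.

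Student optimality therefore forces $\phi (\succ ^{O},\succ ^{A_{k}})=\alpha ^{k}$ for both $k$. For some $k$, the matching $\phi (\succ ^{O},\succ ^{A})$ does not assign $i_{k}$ to $z$. Then $\alpha ^{k}$ Pareto dominates it for $\{u,x_{1},x_{2},i_{k}\}$. So $\phi $ is not group-robust responsive.

\medskip \noindent \textbf{Part (ii).} There are seven students $x_{k},y_{k},u_{k},e$ and six schools $a_{k},b_{k},c_{k}$ with one seat each. The preferences and original priorities are
\begin{equation*}
\begin{array}{rl@{\qquad\qquad}rl}
x_{k}: & c_{k},b_{k},a_{k} & a_{k}: & x_{k},y_{k},u_{k} \\
y_{k}: & a_{k},c_{\bar{k}},b_{k} & b_{k}: & y_{k},e,x_{k} \\
u_{k}: & a_{k},c_{k} & c_{k}: & u_{k},y_{\bar{k}},x_{k} \\
e: & b_{1},b_{2} &  &
\end{array}
\end{equation*}
The adjustment $\succ ^{A_{k}}$ exchanges the second and third students at each of $a_{1}$, $a_{2}$ and $b_{k}$. The adjustment $\succ ^{A}$ does so at each of $a_{1}$, $a_{2}$, $b_{1}$ and $b_{2}$. Thus $\succ ^{A}$ is stronger than $\succ ^{A_{k}}$ and differs from it only in raising $x_{\bar{k}}$ by one place at $b_{\bar{k}}$.

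Consider the matching
\begin{equation*}
\alpha ^{k}=
\begin{pmatrix}
x_{k} & y_{k} & u_{k} & x_{\bar{k}} & y_{\bar{k}} & u_{\bar{k}} & e \\
b_{k} & a_{k} & c_{k} & c_{\bar{k}} & b_{\bar{k}} & a_{\bar{k}} & \emptyset
\end{pmatrix}.
\end{equation*}
Schools $c_{k}$ and $b_{\bar{k}}$ hold their residents. The only other desired schools are $a_{k}$, $a_{\bar{k}}$ and $b_{k}$, which are desired by $u_{k}$, $y_{\bar{k}}$ and $e$, respectively. In each case, $\succ ^{A_{k}}$ exchanges that student with the holder. So $\alpha ^{k}$ is weakly stable under $(\succ ^{O},\succ ^{A_{k}})$.

Let $\mu $ be any weakly stable matching under $(\succ ^{O},\succ ^{A_{k}})$. Fairness toward $e$ keeps $x_{\bar{k}}$ out of $b_{\bar{k}}$, so $y_{\bar{k}}$ fills that school. She then desires $c_{k}$, which keeps $x_{k}$ out of $c_{k}$. So $u_{k}$ fills $c_{k}$, and $x_{k}$ obtains at best $b_{k}$. Students $y_{k}$, $x_{\bar{k}}$ and $u_{\bar{k}}$ have their first choices at $\alpha ^{k}$. Hence $\alpha ^{k}$ weakly Pareto dominates $\mu $, and $\phi (\succ ^{O},\succ ^{A_{k}})=\alpha ^{k}$.

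Suppose that $\phi (\succ ^{O},\succ ^{A})$ assigns $x_{1}$ to $c_{1}$ and $x_{2}$ to $c_{2}$. Then $y_{1}$ must fill $b_{1}$, so she desires $c_{2}$. Both orders rank her above $x_{2}$ there, which contradicts weak stability. Hence, for some $k$, student $x_{\bar{k}}$ does not obtain her first choice under $\succ ^{A}$, although she obtains it under $\succ ^{A_{k}}$. Taking $\succ ^{A^{\prime }}=\,\succ ^{A_{k}}$ completes the proof. \textbf{Q.E.D.}

\end{document}
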